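\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\def\DD{\mathbb{D}}
\def\Fp{\mathbb{F}_p}
\def\Qp{\mathbb{Q}_p}
\def\Zp{\mathbb{Z}_p}
\def\VV{\mathbb{V}}
\def\ZZ{\mathbb{Z}}
\def\calF{\mathcal{F}}
\def\calH{\mathcal{H}}
\def\calM{\mathcal{M}}
\def\calO{\mathcal{O}}
\def\gotho{\mathfrak{o}}
\def\bB{\mathbf{B}}
\def\BdR{\mathbf{B}_{\mathrm{dR}}}
\def\Bcrys{\mathbf{B}_{\mathrm{crys}}}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wa}{wa}

\title{Rapoport-Zink period domains without slope filtrations}
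\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the admissible locus of a Rapoport-Zink period domain, and the
crystalline local system on it, from the basic properties of period rings.
Along the way we deduce the Colmez-Fontaine theorem from a Liouville theorem for
polydiscs. The construction assumes Griffiths transversality; we show that the
statement announced by Kedlaya, which omits this hypothesis, is false in general.
\end{abstract}

\maketitle

\section*{Introduction}

A weakly admissible filtered isocrystal over a $p$-adic field determines a
crystalline Galois representation \cite{cf}. Rapoport and Zink \cite{rz} asked
whether these representations fit together into a local system when the filtration
moves. To be precise, let $D$ be an isocrystal of rank $n$ over
$K_0 = W(\Fp^{\alg})[p^{-1}]$, let $H$ be a multiset of $n$ integers, and let
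$\calF_{D,H}$ be the variety of filtrations of $D$ with weights $H$. The main theorem
of Kedlaya's lecture \cite[Theorems~5.5, 6.4 and Definition~6.5]{icm} asserts that the
weakly admissible locus $\calF^{\wa}_{D,H}$ of the Berkovich space $\calF^{\an}_{D,H}$
contains an open \emph{admissible locus} with the same rigid points, on which such a
local system exists. Our purpose is to give a short proof.

The statement must first be corrected: \emph{for arbitrary $H$ it is false}. This was
suspected in \cite[Remark~2.4(a)]{hartl}, and Theorem~\ref{T:counter} is an explicit
counterexample with $H = \{0,2\}$. Let $X$ be a smooth variety over $K_0$. Call a
morphism $X \to \calF_{D,H}$ \emph{transversal} if the resulting filtration of
$D \otimes \calO_X$ satisfies Griffiths' condition
$\partial(\Fil^i) \subseteq \Fil^{i-1}$ for all local vector fields $\partial$.
Let $X^{\wa} \subseteq X^{\an}$ be the inverse image of $\calF^{\wa}_{D,H}$.

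\begin{theorem} \label{T:main}
Let $D,H$ be arbitrary, and let $X \to \calF_{D,H}$ be transversal.
\begin{enumerate}
\item[(a)] The admissible locus $X^{\adm}$ (Definition~\ref{D:locus}) is open in
$X^{\an}$, is contained in $X^{\wa}$, and contains every rigid point of $X^{\wa}$.
\item[(b)] There is a $\Qp$-local system on $X^{\adm}$ whose fibre at each rigid point
$x$ is the crystalline representation attached to $(D, \Fil_x)$.
\end{enumerate}
\end{theorem}

One may take $X = \calF_{D,H}$ exactly when $\max H - \min H \leq 1$. For all other
$H$, the statement of \cite{icm} fails unless $\calF^{\wa}_{D,H}$ is empty
(Remark~\ref{R:converse}). So Theorem~\ref{T:main} proves that statement in every case
in which it is true and not vacuous. It also applies to the flag variety of a
minuscule cocharacter of a reductive group, in any representation. For $X$ a point, it
is the theorem of Colmez and Fontaine for $D$, with arbitrary weights; we reprove this
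rather than quote it.

Theorem~\ref{T:main} is known. See Faltings \cite{faltings} and Hartl \cite{hartl} for
two adjacent weights; the general case follows from Kedlaya-Liu \cite{kl} (see also
\cite{sw} and \cite[\S 5]{hk}). The shortest proof we know passes through
\cite[Chapter~II]{fs}. One constructs the Fargues-Fontaine curve, proves ampleness of
$\calO(1)$, sets up Harder-Narasimhan theory, and classifies vector bundles using
diamonds and v-descent \cite[Theorem~II.2.14]{fs}. One then proves semicontinuity of
slopes and local triviality in families \cite[Theorem~II.2.19]{fs}, and descends from
perfectoid covers. The other proofs at rigid points likewise rest on a structure
theory: slope filtrations \cite{berger, kisin, revisited}, periods of $p$-divisible
groups \cite{ff}, or the fundamental lemma and Banach-Colmez spaces \cite{cf, colmez}.

We use none of these theories, nor the almost purity theorem. Our inputs are the
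Dieudonn\'e-Manin theorem, textbook affinoid geometry, and the facts on period rings
listed in \S\ref{S:rings}. The proof has two mechanisms. The first is that an open
polydisc has no proper map to an affine space of the same dimension
(Lemma~\ref{L:liouville}). This produces one nonzero period, in all ranks and weights
at once, and one period suffices for an induction on the rank. The second is that an
approximately Frobenius-invariant basis can be corrected to an invariant one
(Lemma~\ref{L:criterion}). Applied on the universal cover of a small affinoid, this
gives openness and the local system together, with nothing left to descend.

We have not found the first argument in the literature. Its nearest relatives are the
dimension theory of \cite{colmez} and the one-dimensional \cite[Lemma~II.2.15]{fs},
which also plays a disc against a line. The other steps adapt known ideas. The passage
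from a period to a subisocrystal is that of \cite[Proposition~4.5]{cf}.
Lemma~\ref{L:criterion} descends from \cite[Lemma~6.1.1]{revisited},
\cite[Proposition~1.7.2]{hartl-equi} and \cite[\S 7]{kl}. Lemma~\ref{L:approx} extends
the approximation lemma of \cite[\S 6]{scholze} and \cite[\S 3.3]{kl} to infinitesimal
thickenings. The use of universal covers goes back to Faltings and Colmez
\cite{faltings, colmez}, and Lemma~\ref{L:transversal} is the usual crystalline use of
transversality.

\section{Witt vectors and period rings} \label{S:rings}

This section contains only standard material. We write $\calM(\cdot)$ for the
Berkovich spectrum \cite{berkovich}, $\gotho$ for unit balls, and $|\cdot|$ for the
maximum norm of a tuple or matrix.

\begin{defn}
Let $C_0$ be a completed algebraic closure of $K_0$, with $|p| = p^{-1}$. The letters
$C, C'$ always denote complete algebraically closed extensions of $C_0$. A
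\emph{perfectoid algebra} is a Banach $C_0$-algebra $R$, with power-multiplicative
norm, such that Frobenius is surjective on $\gotho_R/(p)$. Its \emph{tilt}
$R^\flat = \varprojlim_{y \mapsto y^p} R$ is a perfect Banach ring for
$|y| = |y^\sharp|$, where $y^\sharp$ is the initial term of $y$. Fix
$\varpi \in C_0^\flat$ with $\varpi^\sharp = p$; then $\sharp$ induces
$\gotho_{R^\flat}/(\varpi) \cong \gotho_R/(p)$. Tilting matches the complete
algebraically closed extensions of $C$ with those of $C^\flat$ \cite[\S 3]{scholze}.
\end{defn}

\begin{defn} \label{D:rings}
Let $S$ be a perfect Banach $C_0^\flat$-algebra with power-multiplicative norm. For
$r>0$, equip $W(\gotho_S)[1/p, 1/[\varpi]]$ with the norm
\[
\Bigl| \sum_i p^i [y_i] \Bigr|_r = \max_i \{ p^{-i} |y_i|^r \}.
\]
For a compact interval $J \subset (0,\infty)$, let $\bB_J(S)$ be the completion for
$|\cdot|_J = \max_{r \in J} |\cdot|_r$. Put $\bB_r = \bB_{[r,r]}$ and
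$\bB = \varprojlim_J \bB_J$. Frobenius gives isometries $\phi: \bB_{pJ} \cong \bB_J$.
The Teichm\"uller map is continuous, and the \emph{finite sums} $\sum_i p^i[y_i]$ are
dense. By approximating with finite sums, one sees that for $f \in \bB_J(S)$,
\begin{equation} \label{eq:continuous}
\alpha \mapsto |f(\alpha)|_J \text{ is continuous on $\calM(S)$, with maximum } |f|_J.
\end{equation}
For integers $m_k$ and $y_k \in S$ we have
\begin{equation} \label{eq:additive}
\Bigl| \sum_k m_k [y_k] - \Bigl[ \sum_k m_k y_k \Bigr] \Bigr|_r \leq p^{-1} \max_k |y_k|^r,
\end{equation}
as one checks at each point by scaling to $\max_k |y_k| = 1$ and reducing modulo $p$.

For $R$ perfectoid we write $\bB_J(R)$ for $\bB_J(R^\flat)$. This is functorial for
continuous $K_0$-algebra maps, and \eqref{eq:continuous} also holds on $\calM(R)$.
Our other example of $S$ is the completed perfection $S_\rho$ of the Tate algebra of a
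polydisc of radius $\rho \in |F^\times|$ over $F = C^\flat$. Here $\calM(S_\rho)$ is the
usual closed polydisc; it is compact, and its $F$-points are dense.
\end{defn}

\begin{defn}
Fix a rational $a$ with $a < 1 < pa$, and put $I = [a,pa]$, $q = p/[\varpi]$ and
$\xi = q-1$. Then $\xi$ is a unit in $\bB_a$ and in $\bB_{pa}$. So for
$v \in D \otimes_{K_0} \bB_I[\xi^{-1}]$, both $v$ and $\phi(v)$ make sense in
$D \otimes_{K_0} \bB_a$. We call $v$ \emph{invariant} if they agree.
\end{defn}

The following facts precede any classification of Frobenius modules. See
\cite[\S 5]{kl} for (a), \cite[Chapters 1, 2, 4 and \S 6.4]{ff} for (b)--(d), and
\cite{fontaine} for (e).

\begin{lemma} \label{L:facts}
In (b)--(d), the rings are those attached to a field $C$.
\begin{enumerate}
\item[(a)] For $R$ perfectoid and $1 \in J$, the map $\theta: \bB_J(R) \to R$,
$[y] \mapsto y^\sharp$, is surjective. Its kernel is generated by the nonzerodivisor
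$\xi$, for any choice of $\varpi$.
\item[(b)] The $|\cdot|_r$ are multiplicative norms on $\bB$, and $\bB_I$ is a principal
ideal domain. We have $\bB \subset \bB_I \subset \bB_1 \subset \BdR^+$, where the
discrete valuation ring $\BdR^+$ is the $\xi$-adic completion of both $\bB_I$ and $\bB_1$.
\item[(c)] Let $\epsilon = (\epsilon_j)_j \in C_0^\flat$ be a system of primitive $p^j$-th
roots of unity. Then $t = \log [\epsilon] \in \bB$ satisfies $\phi(t) = pt$ and
$t \bB_I = \xi \bB_I$. For $\bB_e = \bB[t^{-1}]^{\phi=1}$,
\[
\bB_e \cap \BdR^+ = \Qp, \qquad \bB_e + \BdR^+ = \BdR.
\]
\item[(d)] The modules $D \otimes \bB[t^{-1}]$, $D \otimes \bB_I[t^{-1}]$ and
$D \otimes \Bcrys$ have the same $\phi$-invariants. (For the first two, translate by
$\phi$ to the intervals $p^k I$ and glue \cite[\S 5.2]{kl}.)
\item[(e)] For $K/K_0$ finite, $\BdR(C_0)^{G_K} = K$ and $\Bcrys(C_0)^{G_K} = K_0$.
\end{enumerate}
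\end{lemma}

\section{Filtered isocrystals and admissibility}

We define admissibility by the existence of enough periods, and show that it is
equivalent to a pair of strict inequalities.

\begin{defn}
Let $t_N(D)$ be the valuation of the determinant of $\phi$ on $D$. Given a filtration of
$D_L$, for $L$ a field containing $K_0$, let $t_H(D)$ be the sum of its weights. The
filtration is \emph{weakly admissible} if $t_H(D') \leq t_N(D')$ for all subisocrystals
$D'$, with equality for $D'=D$. This is insensitive to enlarging $L$.
\end{defn}

\begin{defn} \label{D:lattice}
A \emph{lattice} over $C$ is a $\BdR^+$-lattice $\Lambda$ in $D \otimes \BdR$. Define
$t_H(\Lambda)$ by $\det \Lambda = \det D \otimes t^{-t_H(\Lambda)} \BdR^+$, and put
\[
V(\Lambda) = \Lambda \cap (D \otimes \bB[t^{-1}])^{\phi=1}.
\]
Call $\Lambda$ \emph{admissible} if $t_H(\Lambda) = t_N(D)$ and $V(\Lambda)$ spans
$D \otimes \BdR$.

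A filtration over a field $L$ with $K_0 \subseteq L \subset \BdR^+$ defines the lattice
$\Lambda = \sum_i t^{-i} \BdR^+ \Fil^i D_L$, for which $t_H(\Lambda) = t_H(D)$. The
lattices of a subisocrystal $D'$ and of $D/D'$ are then the intersection and the image
of $\Lambda$, as one sees from a basis adapted to both $D'$ and the filtration.
\end{defn}

\begin{lemma} \label{L:det}
Let $\Lambda$ be a lattice over $C$.
\begin{enumerate}
\item[(a)] If $v_1,\dots,v_n \in V(\Lambda)$ are independent over $\BdR$, then
$t_N(D) \leq t_H(\Lambda)$. In case of equality, they form a basis of $\Lambda$, of
$D \otimes \bB[t^{-1}]$, and of the $\Qp$-vector space $V(\Lambda)$.
\item[(b)] If $\Lambda$ is admissible and comes from a filtration over $L$, then the
filtration is weakly admissible.
\item[(c)] If moreover $L/K_0$ is finite and $C = C_0$, then $V(\Lambda)$ is a
crystalline representation of $G_L$ whose filtered isocrystal is $D$.
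\end{enumerate}
\end{lemma}
\begin{proof}
Choose a generator $e$ of $\det D$ with $\phi(e) = p^{t_N} e$, and write
$v_1 \wedge \dots \wedge v_n = b t^{-t_N} e$. Then $b$ is a nonzero element of
$\bB_e \cap t^{t_N - t_H} \BdR^+$. If $t_N \geq t_H$, Lemma~\ref{L:facts}(c) gives
$b \in \Qp^\times$ and $t_N = t_H$, so the $v_i$ form a basis of the first two modules.
The coordinates of any element of $V(\Lambda)$ then lie in $\bB_e \cap \BdR^+ = \Qp$.
This proves (a).

The spanning condition passes to each quotient $D/D'$. Hence
$t_N(D/D') \leq t_H(D/D')$ by (a), which gives (b). For (c), Lemma~\ref{L:facts}(d) and
the determinant just computed give $V(\Lambda) \otimes \Bcrys = D \otimes \Bcrys$. This
respects $\phi$ and $G_L$, and respects the filtrations over $\BdR$ because
$V(\Lambda) \otimes \BdR^+ = \Lambda$. Now take $G_L$-invariants.
\end{proof}

\begin{defn} \label{D:modification}
A \emph{modification} over a perfectoid algebra $R$ is the $\bB_I(R)$-span $E$ of a
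basis of $D \otimes \bB_I(R)[\xi^{-1}]$. On this basis $\phi$ acts by a matrix
$A \in \GL_n(\bB_a(R))$, and a change of basis $P$ replaces $A$ by $P^{-1} A \phi(P)$.
Call $E$ \emph{trivial} if it has an invariant basis.

Over $C$, Lemma~\ref{L:facts}(b) shows that lattices correspond to modifications, via
$E = \Lambda \cap (D \otimes \bB_I[\xi^{-1}])$. The invariants of $E$ are $V(\Lambda)$ by
Lemma~\ref{L:facts}(d). So when $t_H(\Lambda) = t_N(D)$, Lemma~\ref{L:det}(a) shows that
$\Lambda$ is admissible if and only if $E$ is trivial.
\end{defn}

\begin{lemma} \label{L:criterion}
Suppose that for each $y \in R^\flat$ there is $w \in R^\flat$ with
\begin{equation} \label{eq:AS}
\max\{|w|, |w|^p\} \leq |y|, \qquad |w^p - w - y| \leq p^{-1/2} |y|.
\end{equation}
Then a modification over $R$ with matrix $A$ is trivial if and only if there are
$n \times n$ matrices $P,Q$ over $\bB_I(R)$ with
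\begin{equation} \label{eq:criterion}
|QP - 1|_I < 1, \qquad |Q A \phi(P) - 1|_a < 1.
\end{equation}
\end{lemma}
\begin{proof}
Necessity is clear. Given \eqref{eq:criterion}, $P$ is invertible, and after changing
basis by $P$ we have $\eta = |A-1|_a < 1$. Put $c = p^{-a/2}$. If $\eta > 0$, approximate
each entry of $A-1$ within $c\eta$ by a finite sum $\sum_i p^i[y_i]$, and replace each
$y_i$ by a corresponding $w_i$ from \eqref{eq:AS}. By \eqref{eq:additive}, the resulting
matrix $Z$ satisfies
\[
|Z|_I \leq \eta, \qquad |\phi(Z) - Z - (A-1)|_a \leq c \eta.
\]
Hence $|(1-Z)^{-1} A \phi(1-Z) - 1|_a \leq \max\{c,\eta\}\, \eta$. On iterating, the
changes of basis converge in $\GL_n(\bB_I(R))$, and the limiting basis is invariant.
\end{proof}

The hypothesis holds for $R = C$: take for $w$ a smallest root of $w^p - w = y$.

\begin{lemma} \label{L:descent}
A lattice over $C$ which becomes admissible over an extension $C'$ is admissible.
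\end{lemma}
\begin{proof}
Solve \eqref{eq:criterion} over $C'$ with matrices whose entries are finite sums.
Replacing their finitely many Teichm\"uller coefficients by indeterminates gives
matrices over $\bB_I(S_\rho)$, for a large polydisc over $C^\flat$. By
\eqref{eq:continuous}, the inequalities \eqref{eq:criterion} define a nonempty open subset
of $\calM(S_\rho)$. It contains a $C^\flat$-point, and Lemma~\ref{L:criterion} applies.
\end{proof}

\section{A Liouville theorem}

We now produce one nonzero period. The equality $t_N = t_H$ will say that this is a
problem with as many equations as unknowns. Put $F = C^\flat$, and let
$\DD = \{x \in F^d: |x| < 1\}$ for some $d \geq 1$.

\begin{lemma} \label{L:liouville}
Let $h: \DD \to [1,\infty)$ be a function. Suppose that for each $\rho < 1$ there is a
$d$-tuple $g$ of elements of $F[T_1^{1/p^\infty}, \dots, T_d^{1/p^\infty}]$ such that
$h(x) = \max\{1, |g(x)|\}$ for $|x| \leq \rho$. Then $h(x)$ does not tend to infinity as
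$|x| \to 1$.
\end{lemma}
\begin{proof}
Suppose it does. For $\tau \in |F^\times|$ with $\tau > h(0)$, put
\[
M(\tau) = \sup\{|x|: h(x) \leq \tau\} \in (0,1).
\]
Since $h$ is bounded on each smaller polydisc, $M(\tau) \to 1$ as $\tau \to \infty$. So
$\log M$ is bounded above, nondecreasing and nonconstant. We get a contradiction by
showing that it is a convex function of $\log \tau$ on each range $\tau \leq \tau_0$.

Choose $c \in F$ with $M(\tau_0) < |c| < 1$, and choose $g$ for $\rho = |c|$. For some $m$,
$g$ is polynomial in the $Z_i = (T_i/c)^{1/p^m}$. Let $\mathcal{A}$ be the algebra of the
affinoid domain $\{|Z| \leq 1, |g| \leq \tau_0\}$. Via $g$, it is an algebra over the Tate
algebra $\mathcal{A}_0$ of the $d$-dimensional polydisc of radius $\tau_0$. It has
affinoid generators $Z_i$ over $\mathcal{A}_0$ of supremum norm less than $1$, so it is
finite over $\mathcal{A}_0$ \cite[\S 6.3.2]{bgr}. Being reduced of pure dimension $d$, it
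is also torsion-free over $\mathcal{A}_0$.

As $\mathcal{A}_0$ is normal, the minimal polynomial
$Z^{l} + a_{i,1} Z^{l-1} + \dots + a_{i,l}$ of $Z_i$ has coefficients in $\mathcal{A}_0$.
By lying over for $\mathcal{A}_0[Z_i] \subseteq \mathcal{A}$, its roots at a point $y$ are
exactly the values of $Z_i$ on the fibre above $y$. The largest root has absolute value
$\max_k |a_{i,k}(y)|^{1/k}$. Therefore
\[
(M(\tau)/\rho)^{1/p^m} = \max_{i,k} \sup_{|y| \leq \tau} |a_{i,k}(y)|^{1/k}
\qquad (\tau \leq \tau_0).
\]
The supremum of a power series on $|y| \leq \tau$ is its Gauss norm, whose logarithm is
convex in $\log \tau$.
\end{proof}

Next we show that a congruence modulo $\xi^b$ amounts to $b$ equations in
characteristic $p$, to any given precision. Over a field, let $\|f\|_b$ denote the
quotient norm of $f$ in $\bB_1/(\xi^b)$. The ideal $(\xi^b)$ is closed because
$|\cdot|_1$ is multiplicative.

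\begin{lemma} \label{L:approx}
Let $S$ be as in Definition~\ref{D:rings}. Given $f \in \bB_1(S)$, $b \geq 1$ and
$\delta > 0$, there are $g_0, \dots, g_{b-1} \in S$ such that at every point of $\calM(S)$,
\[
\max\{\delta, \|f\|_b\} = \max\{\delta, |g_0|, \dots, |g_{b-1}|\}.
\]
In particular, $\|f\|_b$ is a continuous function on $\calM(S)$.
\end{lemma}
\begin{proof}
Over a field, $z = \sum_{j<b} \xi^j [g_j]$ satisfies $\|z\|_b = |z|_1 = \max_j |g_j|$. To
see this, scale so that $\max_j |g_j| = 1$. By \eqref{eq:additive}, the unit ball of
$\bB_1$ modulo the open unit ball is the ring of Laurent polynomials in $q$ over the
residue field. There $z$ becomes a nonzero polynomial of degree less than $b$, so it is
not divisible by $(q-1)^b$.

Put $f_0 = f$. Given $f_m$, choose a finite sum $\sum_i q^i [y_i]$ within $\delta$ of it,
and put
\[
f_{m+1} = \sum_{j<b} \xi^j \sum_i \binom{i}{j} [y_i], \qquad
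g_{m,j} = \sum_i \binom{i}{j} y_i.
\]
Consider the following functions on $\calM(S)$:
\[
N = \max\{\delta, \|f\|_b\}, \quad N_m = \max\{\delta, |f_m|_1\}, \quad
G_m = \max_j \{\delta, |g_{m,j}|\}.
\]
Since $q = 1+\xi$, we have $f_{m+1} \equiv \sum_i q^i[y_i] \pmod{\xi^b}$. Hence
$N = \max\{\delta, \|f_m\|_b\} \leq N_m$ for all $m$. By \eqref{eq:additive}, $f_{m+1}$ is
within $N_m/p$ of $\sum_j \xi^j [g_{m,j}]$ at each point. The first paragraph now gives
\[
\max\{N, N_m/p\} = \max\{G_m, N_m/p\} = \max\{N_{m+1}, N_m/p\}.
\]
Thus $N_m \leq \max\{N, p^{-m} N_0\}$. As $N_0$ is bounded and $N \geq \delta$, for large
$m$ we have $N_m = N$ everywhere, and then $G_m = N$.
\end{proof}

\begin{theorem} \label{T:period}
Suppose $D \neq 0$, and let $\Lambda$ be a lattice over $C$ with $t_H(\Lambda) = t_N(D)$.
Then $V(\Lambda)$ becomes nonzero over some extension $C'$ of $C$.
\end{theorem}
\begin{proof}
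Replacing $(\phi, \Lambda)$ by $(p^{-m} \phi, t^m \Lambda)$ preserves the hypothesis and
multiplies $V(\Lambda)$ by $t^m$. By the Dieudonn\'e-Manin theorem, we may thus assume
that $\Lambda \subseteq D \otimes \BdR^+$, and that $D$ has a basis with
$\phi(e_i) = p^{-c_i} e_{\sigma(i)}$ for a permutation $\sigma$ and integers $c_i \geq 1$.
We compute norms in this basis. Put $d = \sum_i c_i = -t_N(D)$.

We first write down the equations. The colength of $\Lambda$ is $-t_H(\Lambda) = d$. So
$\Lambda$ is cut out in $D \otimes \BdR^+$ by congruences
$\ell_i(v) \equiv 0 \pmod{\xi^{b_i}}$ with $\sum_i b_i = d$, where the $\ell_i$ are linear
forms which we may take to have coefficients in $\bB_1$. Put
$\nu(v) = \max_i \|\ell_i(v)\|_{b_i}$.

The unknowns are the parameters of a classical series (compare \cite[Chapter~4]{ff}).
The group $\phi^{\ZZ}$ acts freely on $\Sigma = \{p^m e_i: m \in \ZZ, 1 \leq i \leq n\}$.
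There are $d$ orbits, represented by the $p^m e_i$ with $0 \leq m < c_i$; call these
$u_1, \dots, u_d$. For $x \in \DD$, put
\[
s(x) = \sum_{j=1}^d \sum_{k \in \ZZ} [x_j^{p^k}]\, \phi^k(u_j) \in (D \otimes \bB)^{\phi=1}.
\]
The terms decay doubly exponentially as $k \to +\infty$ and exponentially as
$k \to -\infty$. For the same reason $s(T)$ converges in $D \otimes \bB(S_\rho)$ for
$\rho<1$. The series is a Teichm\"uller expansion, so
\[
|s(x)|_1 = \max_{j,k} |x_j|^{p^k} |\phi^k(u_j)|,
\]
and this tends to infinity as $|x| \to 1$. Also, $s(\DD)$ is the set of all sums
$\sum_{u \in \Sigma} [y_u] u$ with $|y_u| < 1$ and $y_{\phi(u)} = y_u^p$, so it is stable
under multiplication by $p^{\ZZ}$.

By Lemma~\ref{L:approx} with $\delta = 1$, and the density of $F[T^{1/p^\infty}]$ in
$S_\rho$, Lemma~\ref{L:liouville} applies to $h(x) = \max\{1, \nu(s(x))\}$. So there is a
sequence in $s(\DD)$ on which $\nu$ is bounded and $|\cdot|_1$ tends to infinity.
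Rescaling by powers of $p$, we find $x^{(k)} \in \DD$ with
\[
1 \leq |s(x^{(k)})|_1 \leq p, \qquad \nu(s(x^{(k)})) \to 0.
\]
The upper bound confines the $x^{(k)}$ to a polydisc of radius $\rho < 1$. Let
$\alpha \in \calM(S_\rho)$ be a cluster point, and choose $C'$ whose tilt contains
$\calH(\alpha)$. By \eqref{eq:continuous} and Lemma~\ref{L:approx}, the value $v$ of $s(T)$
at $\alpha$ satisfies $|v|_1 \geq 1$ and $\nu(v) = 0$. It is the required period.
\end{proof}

\section{Admissibility at rigid analytic points}

Let $K \subset C_0$ be a finite extension of $K_0$; it lifts uniquely to $\BdR^+$. Since
Theorem~\ref{T:period} enlarges $C$, we use embeddings in place of Galois automorphisms.

\begin{lemma} \label{L:fixed}
Suppose that $y \in \Frac \bB(C)$ satisfies $\iota(y) = y$ for every extension $C'$ of $C$
and every isometric $K$-embedding $\iota: C \to C'$. Then $y \in K_0$.
\end{lemma}
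\begin{proof}
Any two valued extensions of a valued field embed into a common one. So an isometric
automorphism of a subfield of $C$ extends to an embedding of $C$ into some extension
$C'$. If $c \in C \setminus C_0$, choose $\delta \in C_0^\times$ with $|\delta|$ less than
the distance from $c$ to $C_0$. Then $c \mapsto c+\delta$ preserves $|c-b|$ for all
$b \in C_0$, so defines an isometry of $C_0(c)$. Hence the elements of $C$ fixed by all
$C_0$-embeddings are those of $C_0$.

It follows that the leading $t$-adic coefficient of $y$ lies in $C_0$. Subtracting a lift
of the leading term and repeating, we get $y \in \BdR(C_0)$. Extending the elements of
$G_K$, we then get $y \in K$ from Lemma~\ref{L:facts}(e).

Let $z \in K_0(y)^\times$. Then $|z|_r = |z|$ for all $r$, by uniqueness of the absolute
value on $K_0(y)$. Approximating a numerator and a denominator of $z$ by finite sums, we
also find $i \in \ZZ$ and $c>0$ with $|z|_r = p^{-i} c^r$ for $r$ slightly greater than $1$.
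So $|z| \in p^{\ZZ}$. Thus $K_0(y)/K_0$ is unramified, hence trivial.
\end{proof}

\begin{theorem}[Colmez-Fontaine] \label{T:CF}
The lattice over $C_0$ defined by a weakly admissible filtration of $D_K$ is admissible.
\end{theorem}
\begin{proof}
We induct on the rank, the case $D=0$ being clear. For each $C$, let $\Lambda_C$ be the
lattice of the filtration, and let $W_C \subseteq D \otimes \Frac \bB(C)$ be the span of
$V(\Lambda_C)$. Choose $C$ to maximize $\dim W_C$; by Theorem~\ref{T:period},
$W_C \neq 0$. For $\iota: C \to C'$ as in Lemma~\ref{L:fixed}, both $W_C$ and $\iota(W_C)$
span $W_{C'}$, by maximality. So $\iota$ fixes the reduced echelon basis of $W_C$ with
respect to any basis of $D$. By Lemma~\ref{L:fixed}, $W_C = D' \otimes \Frac \bB(C)$ for a
nonzero subspace $D'$ of $D$, which is $\phi$-stable because $W_C$ is.

Let $\Lambda', \Lambda''$ be the lattices of $D', D/D'$ over $C$. Lemma~\ref{L:det}(a)
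gives $t_N(D') \leq t_H(D')$, and weak admissibility forces equality. Hence $\Lambda'$ is
admissible and $D/D'$ is weakly admissible. By induction, $\Lambda''$ is admissible.

Any $v'' \in V(\Lambda'')$ lifts to an invariant $v \in D \otimes \bB[t^{-1}]$, since
isocrystals over $K_0$ are semisimple. It also lifts to some $\lambda \in \Lambda_C$. By
Lemmas~\ref{L:facts}(c) and~\ref{L:det}(a),
\[
v - \lambda \in D' \otimes \BdR = (V(\Lambda') \otimes \bB_e) + \Lambda'.
\]
So we can correct $v$ to lie in $V(\Lambda_C)$. Thus $V(\Lambda_C)$ contains $V(\Lambda')$
and surjects onto $V(\Lambda'')$, and $\Lambda_C$ is admissible. We conclude by
Lemma~\ref{L:descent}.
\end{proof}

\section{Admissibility at general analytic points}

Fix a transversal morphism $X \to \calF_{D,H}$. We assume that the sum of $H$ is $t_N(D)$;
otherwise $X^{\wa}$ is empty, and we take $X^{\adm}$ to be empty. Functions on $X$ have no
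preferred lift to $\BdR^+$, and transversality is used only to show that the choice does
not matter.

\begin{defn} \label{D:family}
Call an affine open $X_0 \subseteq X$ \emph{small} if it has \'etale coordinates
$T_1,\dots,T_m$ and maps into an open Schubert cell. The latter means that there are a
basis $e_j$ of $D$, an enumeration $h_j$ of $H$, and a unipotent triangular matrix $u$
over $\calO(X_0)$ such that $\Fil^i$ is spanned by the $u e_j$ with $h_j \geq i$. Small
opens cover $X$.

Let $R$ be perfectoid, with a $K_0$-morphism $\Spec R \to X$ factoring through a small
$X_0$. Fix $N > \max H - \min H$. By smoothness and Lemma~\ref{L:facts}(a), there is a
$K_0$-algebra lift $\lambda: \calO(X_0) \to \bB_I(R)/(\xi^N)$. Let
$\Fil^i_\lambda \subseteq D \otimes \bB_I(R)$ be the inverse image of the span of
$\lambda(\Fil^i)$, and put
\[
E_R = \sum_{i \leq \max H} \xi^{-i} \Fil^i_\lambda.
\]
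This is a modification. Indeed, for any unipotent triangular lift $\tilde{u}$ of
$\lambda(u)$, it has the basis $\xi^{-h_j} \tilde{u} e_j$.
\end{defn}

\begin{lemma} \label{L:transversal}
The module $E_R$ does not depend on $\lambda$ or $X_0$. It commutes with base change along
continuous $K_0$-algebra maps $R \to R'$ compatible with the maps to $X$.
\end{lemma}
\begin{proof}
Let $\lambda'$ be another lift, and put $\delta_k = \lambda'(T_k) - \lambda(T_k) \in (\xi)$.
For a section $v$ of $\Fil^i$, Taylor's formula reads
$\lambda'(v) = \sum_{\beta} \lambda(\partial^\beta v) \delta^\beta/\beta!$. By
transversality, $\partial^\beta v \in \Fil^{i - |\beta|}$. Hence
$\xi^{-i} \Fil^i_{\lambda'} \subseteq \sum_{k \leq i} \xi^{-k} \Fil^k_\lambda$, and
independence of $\lambda$ follows by symmetry. Two small opens may be compared on their
intersection, and a lift for $R$ induces one for $R'$.
\end{proof}

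\begin{defn} \label{D:locus}
For $x \in X^{\an}$, let $C_x$ be a completed algebraic closure of $\calH(x)$. The
\emph{admissible locus} $X^{\adm}$ is the set of $x$ for which $E_{C_x}$ is trivial.
\end{defn}

\begin{theorem} \label{T:points}
We have $X^{\adm} \subseteq X^{\wa}$, and the two sets have the same rigid points.
\end{theorem}
\begin{proof}
Let $L$ be the residue field of the point of the scheme $X$ below $x$. As $L/K_0$ is
separable, $L \to C_x$ lifts to $\BdR^+$. Using this lift for $\lambda$, we see that
$E_{C_x}$ corresponds to the lattice of the filtration of $D_L$. Now apply
Lemma~\ref{L:det}(b) and Theorem~\ref{T:CF}.
\end{proof}

\section{The universal crystalline local system}

It remains to spread out the inequalities \eqref{eq:criterion}. Local systems are meant
in the sense of \cite[\S 4]{dejong}. We use that they glue along open covers, and that a
continuous $\Qp$-representation of the profinite fundamental group of a connected
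affinoid defines one.

\begin{defn}
Let $U$ be a connected strictly affinoid domain in the analytification of a small open,
and fix a geometric point $\calM(C_x) \to U$. Let $\overline{\calO}_U$ be the direct limit
of the rings of the pointed connected finite \'etale covers of $U$, and let $R_U$ be its
completion for the supremum norm. Then $R_U$ contains $C_0$, maps to $C_x$, and has a
continuous isometric action of the profinite group $\pi_1(U)$. The space $\calM(R_U)$ is
connected, being an inverse limit of compact connected spaces.
\end{defn}

\begin{lemma} \label{L:cover}
The algebra $R_U$ is perfectoid and satisfies the hypothesis of Lemma~\ref{L:criterion}.
\end{lemma}
\begin{proof}
A monic polynomial over $\overline{\calO}_U$ with no repeated root at any point defines a
finite \'etale cover, so it has a root in $\overline{\calO}_U$. For $|y| \leq 1$ this
applies to $Z^{p^2} - pZ - y$. So $y$ is a $p$-th power modulo $p$, and $R_U$ is perfectoid.

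Now let $y \in R_U^\flat$. If $|y| < 1$, take $w = -\sum_{k \geq 0} y^{p^k}$ in
\eqref{eq:AS}. If $|y| > p$, take $w = y^{1/p}$. If $1 \leq |y| \leq p$, choose
$y' \in \overline{\calO}_U$ with $|y' - y^\sharp| \leq p^{-1}$. At every point, the roots
of $Z^p - Z - y'$ have absolute value at most $|y|^{1/p}$, so they are not roots of
$pZ^{p-1} - 1$. Hence there is a root $z \in \overline{\calO}_U$. Approximating $p^{1/p} z$
modulo $p$ by an element in the image of $\sharp$, we find $w$ with
$|w^\sharp - z| \leq p^{-1+1/p} \leq p^{-1/2}$. Then $|w| \leq |y|^{1/p}$ and
$|(w^\sharp)^p - w^\sharp - y^\sharp| \leq p^{-1/2}|y|$. Applying $\theta$ to
\eqref{eq:additive} with $r=1$ gives \eqref{eq:AS}.
\end{proof}

\begin{lemma} \label{L:spread}
If $x \in X^{\adm}$, then $E_{R_U}$ is trivial for some neighborhood $U$ of $x$.
\end{lemma}
\begin{proof}
As $U$ shrinks to $x$, the maps $R_U \to C_x$ have two properties.
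\begin{enumerate}
\item[(i)] The norm of any given element decreases to the norm of its image.
\item[(ii)] The union of the images is dense.
\end{enumerate}
Property (i) holds because in a fixed pointed cover, the marked components of the inverse
images of smaller neighborhoods shrink to the marked point. For (ii), the residue field of
$\calO_{X^{\an},x}$ is dense in $\calH(x)$, and any monic separable polynomial over it
defines a finite \'etale cover of some $U$.

Both properties pass to $R_U^\flat \to C_x^\flat$. For (i), use $|y| = |y^\sharp|$. For
(ii), take $y \in C_x^\flat$ with $|y|<1$, and $k \geq 0$. For small $U$, some element of
$\gotho_{R_U}/(p) = \gotho_{R_U^\flat}/(\varpi)$ maps to the class of $y^{1/p^k}$. If $w$
represents it, then the image of $w^{p^k}$ is within $p^{-p^k}$ of $y$. By density of
finite sums, both properties then pass to $\bB_J(R_U) \to \bB_J(C_x)$.

Fix a basis of $E_{R_U}$ for one $U$, with matrix $A$, and use its images for smaller $U$.
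By hypothesis \eqref{eq:criterion} has a solution over $C_x$. By (ii) we may take it to
come from some $R_U$, and by (i) it becomes a solution over $R_U$ after shrinking $U$.
Apply Lemmas~\ref{L:criterion} and~\ref{L:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Call $U$ \emph{good} if $E_{R_U}$ is trivial. Each $y \in U$ is induced by a map
$R_U \to C_y$, so good affinoids lie in $X^{\adm}$ by Lemma~\ref{L:transversal}. By
Lemma~\ref{L:spread} their interiors cover $X^{\adm}$, which is therefore open. With
Theorem~\ref{T:points}, this proves (a).

Let $f \in \bB_I(R_U)$ be invariant. By Lemma~\ref{L:facts}(c),(d), its value at each point
of $\calM(R_U)$ lies in $\Qp$. If $c$ is one of these values, then $|f-c|_I$ is a
continuous function from a connected space to $p^{\ZZ} \cup \{0\}$ which vanishes
somewhere. By \eqref{eq:continuous}, $f = c$. Hence for good $U$, the invariants of
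$E_{R_U}$ form an $n$-dimensional $\Qp$-vector space $V_U$.

By Lemma~\ref{L:transversal}, $\pi_1(U)$ acts on $V_U$. The action is continuous, because
it is so on $\gotho_{R_U^\flat} = \varprojlim \gotho_{R_U}/(p)$ and hence on
$\bB_a(R_U)$. We obtain a local system $\VV_U$ on $U$. If $U' \subseteq U$, any map of
universal covers over this inclusion takes an invariant basis to an invariant basis, and
so identifies $V_U$ with $V_{U'}$. These identifications are functorial in the map of
covers. They therefore define canonical isomorphisms $\VV_U|_{U'} \cong \VV_{U'}$,
compatible with further restriction, and the $\VV_U$ glue to a local system on $X^{\adm}$.

Likewise, for $x \in U$, the map $R_U \to C_x$ identifies $V_U$ with the invariants of
$E_{C_x}$, equivariantly for $G_{\calH(x)} \to \pi_1(U)$. For $x$ rigid, this is the
required crystalline representation by Lemma~\ref{L:det}(c). This proves (b).
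\end{proof}

\section{A counterexample and further remarks}

Nothing in this section is needed for Theorem~\ref{T:main}. We first show that
transversality cannot be dropped. Take $H = \{0,2\}$ and $D = K_0 e_0 \oplus K_0 e_2$, with
$\phi(e_i) = p^i e_i$. For each rigid point $x$ of the affine line in
$\calF_{D,H} = \mathbb{P}^1$, the filtration $\Fil^1 = \Fil^2 = \langle e_2 + x e_0 \rangle$
is weakly admissible. Let $V_x$ be its crystalline representation.

\begin{theorem} \label{T:counter}
No open subset of $\calF^{\an}_{D,H}$ containing these rigid points carries a $\Qp$-local
system with fibres isomorphic to the $V_x$.
\end{theorem}
\begin{proof}
The idea is that $V_x$ depends on $x$ as an element of $\BdR^+/(t^2)$, where the numbers
$\delta_j = p^j \epsilon_j$ do not tend to zero. Work over $C_0$. Put
$K_j = K_0(\epsilon_j)$, $K_\infty = \bigcup_j K_j$ and $G = G_{K_\infty}$.

By Lemma~\ref{L:facts}, the Banach space $\{u \in \bB_I: \phi(u) = p^2 u\}$ surjects onto
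$\bB_I/(t^2)$ with kernel $\Qp t^2$. For $y \in (\bB_I/(t^2))^G$ with lift $u$, define a
homomorphism $c_y: G \to \Qp$ by $c_y(g) = (g(u) - u)/t^2$. The map $y \mapsto c_y$ is
$\Qp$-linear, and bounded for the supremum norm by the open mapping theorem. For
$y = x \in K_\infty$, the vectors $e_0$ and $t^{-2}(e_2 + u e_0)$ form a basis of $V_x$, on
which $G$ acts by $\left(\begin{smallmatrix} 1 & c_x \\ 0 & 1 \end{smallmatrix}\right)$.

The map $x \mapsto c_x$ is injective on $K_0$. For if $c_x = 0$, then $G_{K_0}$ acts on $V_x$
through an abelian group with two distinct characters. So $V_x$ splits, hence so does its
filtered isocrystal, and $x = 0$.

We claim that the $c_{\delta_j}$ are bounded but do not tend to zero. The element
$\eta_j = [\epsilon^{1/p^j}] = \epsilon_j \exp(t/p^j)$ has norm $1$, and
$\delta_j \equiv p^j \eta_j - t \eta_j \pmod{t^2}$. This gives boundedness, and it suffices
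to show that $|c_{t \eta_j}| \geq 1$ for $j \geq 2$. Put $w = \exp(p^2 \epsilon_j)$, and let
$w^\flat$ be a system of $p$-power roots of $w$. The lift $u = t \log [w^\flat]$ shows that
$p^2 c_{t\eta_j}$ is the Kummer character of $w$. So if $|c_{t\eta_j}| < 1$, then $w$ has a
$p^3$-th root $z \in K_\infty$, and $\log z = \epsilon_j/p$. For $\gamma$ a topological
generator of $\mathrm{Gal}(K_\infty/K_j)$, the map $\gamma - 1$ is surjective on
$\mu_{p^\infty}$. Multiplying $z$ by a root of unity, we may thus assume that $z$ is a unit
of $\gotho_{K_j} = \gotho_{K_0}[\epsilon_j]$. Let $\sigma$ be the automorphism
$\epsilon_j \mapsto \epsilon_1 \epsilon_j$. Then
$|\sigma(z)/z - 1| \leq |\epsilon_1 - 1| = p^{-1/(p-1)}$, whence
$|\log(\sigma(z)/z)| \leq |\epsilon_1 - 1|$. But this logarithm equals
$(\epsilon_1 - 1)\epsilon_j/p$. This contradiction proves the claim.

Suppose the local system exists, and let $x \in K_0^\times$. Near $x$ it has a
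$\Zp$-lattice. The local ring at $x$ is henselian with residue field $K_0$, so the
reduction of this lattice modulo any $p^k$ is pulled back from $K_0$ on some disc about $x$.
Hence in suitable bases, the matrices of $G$ on $V_{x+\delta_j}$ converge uniformly to those
on $V_x$. In any basis of $V_y$, these matrices have the form $1 + c_y(g) N_y$ with $N_y$
independent of $g$. Comparing an entry at which $N_x$ is nonzero, we find $a_j \in \Qp$ with
\[
a_j (c_x + c_{\delta_j}) \to c_x \neq 0.
\]
Since the $c_{\delta_j}$ are bounded, so are the $a_j^{-1}$ for large $j$. Thus the distance
from $c_{\delta_j}$ to the line $\Qp c_x$ tends to zero. Applying this to two
$\Qp$-linearly independent values of $x$ gives $c_{\delta_j} \to 0$, contrary to the claim.
\end{proof}

\begin{remark}
The sheaf $\mathcal{E}'$ of \cite[\S 5]{icm} is the modification defined by the lift that
sends the coordinates $T_i$ to Teichm\"uller elements. The argument there requires the
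substitutions $T_i \mapsto [\epsilon] T_i$ to preserve $\mathcal{E}'$. This is an instance
of Lemma~\ref{L:transversal}, and it is the step that fails without transversality.

In the transversal case the two admissible loci agree. The condition in \cite{icm} is that
$\mathcal{E}'$ be \'etale over the extended Robba ring of a perfect field. By Lang's theorem
and Galois descent (see \cite[\S 8.5]{kl}), this means that it acquires an invariant basis
over the completed algebraic closure. The invariants there are $V(\Lambda)$, by Frobenius
translation as in Lemma~\ref{L:facts}(d).
\end{remark}

\begin{remark} \label{R:converse}
With deeper input, one sees that the counterexample is typical. Suppose that a nonempty
open subset of $\calF^{\wa}_{D,H}$ carries a local system with the prescribed crystalline
fibres $V_y$. By Liu and Zhu \cite{lz} it is de Rham, and its filtered connection satisfies
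Griffiths transversality. By Shimizu \cite{shimizu} it is then horizontal crystalline on a
small closed polydisc $U$ over a finite extension $K$ of $K_0$. This provides a transversal
analytic map $\pi: U \to \calF^{\an}_{D,H}$ such that the fibre at $y \in U(K)$ is
$V_{\pi(y)}$. Hence $\pi(y) = jy$ for some $j = j(y)$ in the $\sigma$-compact group $\Aut(D)$.

By Baire's theorem, we may shrink $U$ so that all $j(y)$ can be taken in one compact set $J$.
In Pl\"ucker coordinates, the condition $\pi(y) = jy$ is the vanishing of a tuple $f_j$ of
analytic functions on $U$, which depends continuously on $j$. If no $f_j$ were zero, then
the $f_j$ for $j \in J$, scaled to norm $1$ by powers of a uniformizer, would have finitely
many reductions. The residue field being infinite, some $y \in U(K)$ would be a zero of none
of them, which is impossible. So $\pi = j$ for some $j$. Then the universal filtration is
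itself transversal on $U$, which forces $\max H - \min H \leq 1$.
\end{remark}

\end{document}
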